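\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\set}[2]{\left\{\,#1 \ | \ #2\,\right\}}

\title[Spherical varieties and replicas of $\GG_a$-actions]
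{Recognizing quasi-affine spherical varieties via replicas of $\GG_a$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Regeta and van Santen: apart from the case of
a torus, the automorphism group of a normal quasi-affine variety, together with its
algebraic subgroups, detects sphericity and the weight monoid. The proof rests on one
commutator computation, which transports the invariants of a $\GG_a$-action along an
isomorphism of automorphism groups. We also show by an example that the weights of
the Borel-homogeneous $\GG_a$-actions do not determine the weight monoid, contrary to
an intermediate step of the original proof.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Kraft \cite[Theorem~1.1]{Kr}, the ind-group $\Aut(\AA^n)$ distinguishes
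$\AA^n$ from all other connected affine varieties. Cantat, Regeta and Xie
\cite[Theorem~A]{CRX} obtained the analogous result for the abstract group
$\Aut(\AA^n)$. Liendo, Regeta and Urech \cite[Theorem~1.4]{LRU} treated affine toric
varieties, and Regeta and van Santen \cite{RvS} passed from toric to spherical
varieties. The subject of this note is a simpler proof of the main result of \cite{RvS}.

The ground field $\kk$ is algebraically closed of characteristic zero. Let $G$ be a
connected reductive algebraic group, $B \subset G$ a Borel subgroup and $\XX(B)$ its
character group. A \emph{$G$-spherical} variety is an irreducible normal variety with a
faithful $G$-action that has an open $B$-orbit. For a $B$-module $V$ and
$\lambda \in \XX(B)$ we write
\[
	V_\lambda = \set{v \in V}{b \cdot v = \lambda(b) v \textrm{ for all } b \in B} \, ,
\]
and the \emph{weight monoid} of an irreducible $G$-variety $X$ is
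$\Lambda^+(X) = \set{\lambda \in \XX(B)}{\OO(X)_\lambda \neq 0}$.
An \emph{algebraic subgroup} of $\Aut(X)$ is a subgroup with a structure of algebraic
group for which it acts regularly on $X$. A group isomorphism $\Aut(X) \to \Aut(Y)$
\emph{preserves algebraic subgroups} if it and its inverse map each algebraic subgroup
onto an algebraic subgroup by a homomorphism of algebraic groups.

\begin{maintheorem}[{\cite[Main Theorem~1]{RvS}}]
	\label{mainthm.autos}
	Let $X$ and $Y$ be irreducible normal quasi-affine varieties and let
	$\theta \colon \Aut(X) \to \Aut(Y)$ be a group isomorphism preserving algebraic
	subgroups. Suppose that $X$ is $G$-spherical and is not isomorphic to a torus,
	and let $G$ act on $Y$ through $\theta$. Then:
	\begin{enumerate}[leftmargin=*]
		\item \label{main1} $Y$ is $G$-spherical;
		\item \label{main2} $\Lambda^+(X) = \Lambda^+(Y)$;
		\item \label{main3} if $X$ and $Y$ are affine, and if either both are smooth
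		or $G$ is a torus, then there is a $G$-equivariant isomorphism $X \simeq Y$.
	\end{enumerate}
\end{maintheorem}

Parts~\eqref{main1} and~\eqref{main2} are Corollary~\ref{cor.monoid} and
part~\eqref{main3} is Corollary~\ref{cor.iso}.

The idea is the following. The isomorphism $\theta$ matches the $\GG_a$-actions on $X$
with those on $Y$. Let $\partial_X$ and $\partial_Y$ be the derivations of two matching
non-trivial actions. Every $f \in \ker \partial_Y$ gives a further $\GG_a$-action on
$Y$, the \emph{replica} $f \partial_Y$. We show in Proposition~\ref{prop.transfer} that
its partner on $X$ has the form $f^\ast \partial_X$ with $f^\ast \in \kk(X)$. This
yields an equivariant injection
\[
	\ker \partial_Y \to \kk(X) \, , \quad f \mapsto f^\ast \, ,
\]
whose values have a common denominator. Hence the semi-invariant functions on $X$ and
$Y$ can be compared directly, and \eqref{main1} and \eqref{main2} follow together.

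The proof of \eqref{main2} in \cite{RvS} goes instead through the set $D(X)$ of weights
of all non-trivial $B$-homogeneous $\GG_a$-actions on $X$. It involves asymptotic cones,
Knop's finite generation theorem for $\OO(X)$, finiteness of modules of invariant vector
fields via Grosshans subgroups, and a classification of the homogeneous
$\GG_a$-actions on quasi-affine toric varieties. We need none of these. Besides basic
facts on algebraic groups and toric varieties, our proof of \eqref{main1} and
\eqref{main2} uses only Rosenlicht's theorem on rational invariants. The passage from
\eqref{main2} to \eqref{main3} is the same as in \cite{RvS}; in the smooth case it is an
application of Losev's solution of the Knop conjecture \cite{Lo}, which we quote.

In fact, the set $D(X)$ does not carry enough information to prove \eqref{main2}:

\begin{maintheorem}
	\label{mainthm.example}
	For $G = \PGL_2 \times \PGL_2$ there are smooth affine $G$-spherical varieties
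	$X_1$, $X_2$ with $D(X_1) = D(X_2)$ and $\Lambda^+(X_1) \neq \Lambda^+(X_2)$.
\end{maintheorem}

This is Proposition~\ref{prop.example}, which is not used in the proof of Main
Theorem~\ref{mainthm.autos}. It shows that Main Theorems~2 and~3 of \cite{RvS}, which
recover $\Lambda^+(X)$ from $D(X)$, do not hold as stated. Thus our argument also closes
a gap in the original proof of \eqref{main2}. We locate the gap and give a corrected
formula at the end of Sect.~\ref{sec.example}. All numbered references to \cite{RvS} are
to the arXiv version of November 2019.

Several ingredients come from earlier work. The idea of forming replicas of a central
subgroup of the unipotent radical of $B$ with $B$-semi-invariant functions is taken from
\cite{RvS}. In the toric case we treat one boundary divisor at a time, in the spirit of
\cite[Lemma~6.11]{LRU}. The action of the centralizer of a $\GG_a$-action on its
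replicas was studied for $\AA^3$ in \cite{St}, and commutativity is related to
equivalence of $\GG_a$-actions in \cite{PR}. Closest to Proposition~\ref{prop.transfer}
is \cite[Sect.~4]{RvS2}, where the centralizer of the group of all replicas is shown to
consist of replicas with rational coefficients. Together with \cite[Theorem~B]{CRX},
this leads in \cite{RvS2} to a version of Main Theorem~\ref{mainthm.autos} for abstract
group isomorphisms, in the case of affine varieties over uncountable fields. To our
knowledge, Proposition~\ref{prop.transfer}, its application and Main
Theorem~\ref{mainthm.example} are new.

\section{Group actions on quasi-affine varieties}
\label{sec.prelim}

This section collects standard material. Let $X$ be an irreducible quasi-affine
variety, so that $\kk(X)$ is the quotient field of $\OO(X)$. We regard $\Aut(X)$ as a
group of automorphisms of $\OO(X)$ and of $\kk(X)$ via
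$\varphi(f) = f \circ \varphi^{-1}$. Derivations of $\OO(X)$ are extended to $\kk(X)$,
but their kernels are always taken in $\OO(X)$.

Since $\OO(\GG_a \times X) = \OO(X)[t]$, a $\GG_a$-action on $X$ has the form
$t \mapsto \exp(t \partial)$ for a unique locally nilpotent derivation $\partial$ of
$\OO(X)$. We denote by $\LL(X)$ the set of derivations that arise in this way. For
affine $X$ these are all the locally nilpotent derivations, see \cite[Sect.~1.5]{Fr}.
Two $\GG_a$-actions commute if and only if their derivations do.

If $\partial \in \LL(X)$ belongs to the action $\rho \colon \GG_a \times X \to X$ and
$f \in \ker \partial$, then $f \partial$ belongs to the action
$(t, x) \mapsto \rho(f(x) t, x)$. Following \cite{AFKKZ}, we call
$f \partial \in \LL(X)$ a \emph{replica} of $\partial$. Its action fixes every zero of
$f$, and any two replicas of $\partial$ commute. If $B$ acts on $X$, then $\partial$ and
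its $\GG_a$-action are called \emph{$B$-homogeneous of weight $\lambda \in \XX(B)$} if
$b \partial b^{-1} = \lambda(b) \partial$ for all $b \in B$.

\begin{lemma}
	\label{lem.slice}
	Let $0 \neq \partial \in \LL(X)$. There is $s \in \OO(X)$ with
	$a := \partial(s) \neq 0$ such that $a \delta = \delta(s) \partial$ for every
	derivation $\delta$ of $\OO(X)$ that vanishes on $\ker \partial$.
\end{lemma}

\begin{proof}
	By local nilpotency we can choose $s$ with $a = \partial(s) \neq 0$ and
	$\partial(a) = 0$. The derivation $\eta = a \delta - \delta(s) \partial$ kills $s$
	and $\ker \partial$. Suppose that it kills $\ker \partial^d$ for some $d \geq 1$,
	and let $h \in \ker \partial^{d+1}$. Then $d! \, a^d h - \partial^d(h) s^d$ lies in
	$\ker \partial^d$, and applying $\eta$ gives $d! \, a^d \eta(h) = 0$.
	By induction, $\eta = 0$.
\end{proof}

The next lemma is the criterion of Vinberg and Kimelfeld \cite{VK}.

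\begin{lemma}
	\label{lem.open_orbit}
	Let $B$ act on $X$.
	\begin{enumerate}[leftmargin=*]
		\item \label{lem.open_orbit1} If $B$ has an open orbit, then
		$\dim \kk(X)_\lambda \leq 1$ for all $\lambda \in \XX(B)$.
		\item \label{lem.open_orbit2} If $\dim \OO(X)_\lambda \leq 1$ for all
		$\lambda \in \XX(B)$, then $B$ has an open orbit.
	\end{enumerate}
\end{lemma}

\begin{proof}
	By Rosenlicht's theorem \cite[Theorem~2]{Ro}, there is an open orbit if and only if
	$\kk(X)^B = \kk$. This gives \eqref{lem.open_orbit1}. For \eqref{lem.open_orbit2},
	let $r \in \kk(X)^B$. The functions $q \in \OO(X)$ with $qr \in \OO(X)$ form a
	non-zero submodule of the rational $B$-module $\OO(X)$. By the Lie--Kolchin theorem
	it contains a $B$-eigenvector $q$. As $q$ and $qr$ lie in the same space
	$\OO(X)_\lambda$, the function $r$ is constant.
\end{proof}

\section{Isomorphisms of automorphism groups and replicas}
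\label{sec.transfer}

In this section $X$ and $Y$ are irreducible quasi-affine varieties and
$\theta \colon \Aut(X) \to \Aut(Y)$ is a group isomorphism preserving algebraic
subgroups. We say that $\partial_X \in \LL(X)$ and $\partial_Y \in \LL(Y)$
\emph{correspond} if
\[
	\theta(\exp(t \partial_X)) = \exp(t \partial_Y) \quad \textrm{for all $t \in \kk$} \, .
\]
By the assumption on $\theta$, this is a bijection between $\LL(X)$ and $\LL(Y)$. It
respects multiplication by scalars, it matches commuting pairs with commuting pairs,
and it turns conjugation by $\varphi \in \Aut(X)$ into conjugation by $\theta(\varphi)$.

\begin{proposition}
	\label{prop.transfer}
	Let $\partial_X$ and $\partial_Y$ be corresponding non-zero derivations. For each
	$f \in \ker \partial_Y$ there is a unique $f^\ast \in \kk(X)$ such that
	$f \partial_Y$ corresponds to $f^\ast \partial_X$. Moreover:
	\begin{enumerate}[leftmargin=*]
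		\item \label{prop.transfer1} The map $f \mapsto f^\ast$ is injective and
		commutes with multiplication by scalars, and $\partial_X(f^\ast) = 0$.
		\item \label{prop.transfer2} There is a non-zero $a \in \OO(X)$ with
		$a f^\ast \in \OO(X)$ for all $f \in \ker \partial_Y$.
		\item \label{prop.transfer3} Let $B$ act on $X$, and on $Y$ through $\theta$.
		If $\partial_X$ is $B$-homogeneous, then $f \mapsto f^\ast$ maps
		$(\ker \partial_Y)_\lambda$ into $\kk(X)_\lambda$ for all $\lambda \in \XX(B)$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Write $\partial = \partial_X$ and let $\delta \in \LL(X)$ correspond to
	$f \partial_Y$. As $f \partial_Y$ commutes with $\partial_Y$, we have
	$[\delta, \partial] = 0$. We claim that $\delta$ vanishes on $\ker \partial$.

	Let $h \in \ker \partial$ and $\varphi = \exp(h \partial) \in \Aut(X)$. Since
	$\varphi$ commutes with $\partial$, its image $\psi = \theta(\varphi)$ commutes with
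	$\partial_Y$. Hence $\psi (f \partial_Y) \psi^{-1} = \psi(f) \partial_Y$ is a
	replica of $\partial_Y$, and so it commutes with $f \partial_Y$. Back on $X$, this
	means that $\varphi \delta \varphi^{-1}$ commutes with $\delta$. Applying the
	Leibniz rule to $\varphi = \sum_n h^n \partial^n / n!$ we find
	$\delta \varphi = \varphi \delta + \delta(h) \partial \varphi$, that is,
	$\varphi \delta \varphi^{-1} = \delta - \delta(h) \partial$. Therefore
	\[
		0 = [\delta, \delta - \delta(h) \partial] = - \delta^2(h) \partial \, .
	\]
	Thus $\delta^2$ vanishes on the ring $\ker \partial$. In particular,
	\[
		0 = \delta^2(h^2) = 2 h \delta^2(h) + 2 \delta(h)^2 = 2 \delta(h)^2 \, ,
	\]
	which proves the claim.

	Take $s$ and $a$ as in Lemma~\ref{lem.slice}; they do not depend on $f$. Then
	$\delta = f^\ast \partial$ for $f^\ast = \delta(s)/a$, and $f^\ast$ is unique as
	$\partial \neq 0$. This proves the first assertion and \eqref{prop.transfer2}.
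	Statement \eqref{prop.transfer1} holds because the correspondence is bijective and
	respects scalars, and because $0 = [\partial, \delta] = \partial(f^\ast) \partial$.

	In \eqref{prop.transfer3}, let $\alpha$ be the weight of $\partial$. The
	correspondence preserves $B$-homogeneity and weights. Hence $\partial_Y$ has weight
	$\alpha$, and for $f \in (\ker \partial_Y)_\lambda$ both $f \partial_Y$ and
	$f^\ast \partial$ have weight $\lambda + \alpha$. As
	$b (f^\ast \partial) b^{-1} = \alpha(b) \, b(f^\ast) \partial$ for $b \in B$, we get
	$f^\ast \in \kk(X)_\lambda$.
\end{proof}

\section{\texorpdfstring{$\GG_a$}{Ga}-actions attached to toric divisors}
\label{sec.toric}

If $G$ is not a torus, then $G$ itself provides the derivation to which we apply
Proposition~\ref{prop.transfer}. In this section $G = B$ is a torus with character
group $M$ and $X$ is a quasi-affine $G$-spherical, i.e.\ toric, variety.

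Fix a point of the open orbit, and for $u \in M$ let $\chi^u \in \kk(X)_u$ be the
function with value $1$ at this point. The complement of the open orbit is a union of
prime divisors $E_1, \ldots, E_r$, and the homomorphisms
\[
	v_i \colon M \to \ZZ \, , \quad u \mapsto \ord_{E_i}(\chi^u)
\]
are surjective, see \cite[\S3.1, \S3.3]{Fu}. We have $r \geq 1$ unless $X \simeq G$.
Since $X$ is normal,
\begin{equation}
	\label{eq.toric}
	\tag{$\ast$}
	\OO(X) = \bigoplus_{v_1(u), \ldots, v_r(u) \geq 0} \kk \chi^u \, .
\end{equation}
This algebra is finitely generated by Gordan's lemma. As $X$ is quasi-affine, it is a
$G$-stable open subset of the affine variety $\overline{X} = \Spec \OO(X)$, see
\cite[Proposition~5.1.2]{Gr}.

The derivations in the following lemma go back to Demazure \cite{De}; see also
\cite{Li} and \cite[Sect.~6]{RvS}. We only need that one exists for each divisor.

\begin{lemma}
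	\label{lem.root}
	For each $i$ there are $e \in M$ with $v_i(e) = -1$ and $\partial \in \LL(X)$ with
	\[
		\partial(\chi^u) = v_i(u) \chi^{u+e} \quad \textrm{for all $u \in M$} \, .
	\]
	In particular, $\partial$ is non-zero and $B$-homogeneous of weight $e$.
\end{lemma}

\begin{proof}
	The set $W = (\overline{X} \setminus X) \cup \bigcup_{j \neq i} E_j$ is closed and
	$G$-stable in $\overline{X}$ and does not contain $E_i$. Hence some
	$\chi^m \in \OO(X)$ vanishes on $W$, but not on all of $E_i$. Then $v_i(m) = 0$ and
	$v_j(m) > 0$ for $j \neq i$. Choose $e_0 \in M$ with $v_i(e_0) = -1$. After adding a
	multiple of $m$ we have $v_j(e_0) \geq 0$ for $j \neq i$. By \eqref{eq.toric}, the
	rule $\delta(\chi^u) = v_i(u) \chi^{u + e_0}$ defines a derivation of $\OO(X)$. It
	lowers $v_i$ by one, so it is locally nilpotent and lies in $\LL(\overline{X})$.
	The action of the replica $\partial = \chi^m \delta$ fixes
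	$\overline{X} \setminus X$ pointwise and therefore preserves $X$. The lemma follows
	with $e = e_0 + m$.
\end{proof}

\section{Sphericity and the weight monoid}
\label{sec.proof}

In this section $X$, $Y$ and $\theta$ are as in Main Theorem~\ref{mainthm.autos}.

\begin{theorem}
	\label{thm.multiplicities}
	For all $\lambda \in \XX(B)$ we have
	$\dim \OO(Y)_\lambda \leq \dim \OO(X)_\lambda \leq 1$.
\end{theorem}

\begin{proof}
	By Lemma~\ref{lem.open_orbit}\eqref{lem.open_orbit1}, each $\kk(X)_\mu$ has
	dimension at most one. This gives the second inequality. By
	Proposition~\ref{prop.transfer}\eqref{prop.transfer1} and \eqref{prop.transfer3}
	it also gives
	\begin{equation}
		\label{eq.kernel}
		\tag{$\ast\ast$}
		\dim (\ker \partial_Y)_\mu \leq 1 \quad \textrm{for all $\mu \in \XX(B)$} \, ,
	\end{equation}
	whenever $\partial_Y$ corresponds to a non-zero $B$-homogeneous
	$\partial_X \in \LL(X)$. Let $0 \neq f \in \OO(Y)_\lambda$. We have to show that
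	$\dim \OO(Y)_\lambda = 1$ and $\OO(X)_\lambda \neq 0$.

	\medskip

	\emph{Case 1: $G$ is not a torus.} The unipotent radical $U$ of $B$ is non-trivial,
	so it contains a subgroup $Z \simeq \GG_a$ normalized by $B$, for instance the root
	subgroup of a highest root. The actions of $Z$ on $X$ and $Y$ give corresponding
	non-zero $B$-homogeneous derivations $\partial_X$ and $\partial_Y$. Characters of
	$B$ are trivial on $Z$, so $\OO(Y)_\lambda \subset \ker \partial_Y$, and
	$\dim \OO(Y)_\lambda = 1$ by \eqref{eq.kernel}.

	For $n \geq 1$, both $(f^\ast)^n$ and $(f^n)^\ast$ are non-zero elements of
	$\kk(X)_{n \lambda}$. Hence they are proportional, and
	Proposition~\ref{prop.transfer}\eqref{prop.transfer2} yields
	\[
		a (f^\ast)^n \in \OO(X) \quad \textrm{for all $n \geq 1$} \, .
	\]
	Thus $f^\ast$ has no pole along any prime divisor of $X$. As $X$ is normal,
	$0 \neq f^\ast \in \OO(X)_\lambda$.

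	\medskip

	\emph{Case 2: $G$ is a torus.} We use the notation of Sect.~\ref{sec.toric}. As $X$
	is not a torus, $r \geq 1$. Fix $i \in \{1, \ldots, r\}$, take $e$ and $\partial_X$
	from Lemma~\ref{lem.root}, and let $\partial_Y$ correspond to $\partial_X$. Let
	$d \geq 0$ be maximal with $g := \partial_Y^d(f) \neq 0$. Then
	$g \in (\ker \partial_Y)_{\lambda + de}$. By Proposition~\ref{prop.transfer},
	$g^\ast$ is a non-zero multiple of $\chi^{\lambda + de}$ that is killed by
	$\partial_X$. Hence $v_i(\lambda + de) = 0$, that is,
	\[
		v_i(\lambda) = d \geq 0 \, .
	\]
	In particular, $d$ is the same for all non-zero $f \in \OO(Y)_\lambda$. So
	$\partial_Y^d$ maps $\OO(Y)_\lambda$ injectively into
	$(\ker \partial_Y)_{\lambda + de}$, and $\dim \OO(Y)_\lambda = 1$ by
	\eqref{eq.kernel}. Since $i$ was arbitrary, \eqref{eq.toric} shows that
	$\chi^\lambda \in \OO(X)_\lambda$.
\end{proof}

\begin{corollary}
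	\label{cor.monoid}
	The variety $Y$ is $G$-spherical and $\Lambda^+(X) = \Lambda^+(Y)$.
\end{corollary}

\begin{proof}
	The action of $G$ on the normal variety $Y$ is regular and faithful. By
	Theorem~\ref{thm.multiplicities} and
	Lemma~\ref{lem.open_orbit}\eqref{lem.open_orbit2}, $Y$ is $G$-spherical and
	$\Lambda^+(Y) \subset \Lambda^+(X)$. In both cases of the last proof we found a
	non-trivial $\GG_a$-action on $Y$. As every morphism from $\AA^1$ to a torus is
	constant, $Y$ is not a torus. So Theorem~\ref{thm.multiplicities} applies to
	$\theta^{-1}$ as well and gives the other inclusion.
\end{proof}

As in \cite{RvS}, the smooth case of the last part relies on the following result.

\begin{theorem}[{Losev \cite[Theorem~1.3]{Lo}}]
	\label{thm.Losev}
	Two smooth affine $G$-spherical varieties with the same weight monoid are
	$G$-equivariantly isomorphic.
\end{theorem}

\begin{corollary}
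	\label{cor.iso}
	Let $X$ and $Y$ be affine. If both are smooth or if $G$ is a torus, then they are
	$G$-equivariantly isomorphic.
\end{corollary}

\begin{proof}
	By Corollary~\ref{cor.monoid}, $X$ and $Y$ are $G$-spherical with the same weight
	monoid. If $G$ is a torus, then \eqref{eq.toric} identifies both $\OO(X)$ and
	$\OO(Y)$ equivariantly with the algebra of this monoid. In the smooth case apply
	Theorem~\ref{thm.Losev}.
\end{proof}

This completes the proof of Main Theorem~\ref{mainthm.autos}.

\section{A counterexample}
\label{sec.example}

Recall that $D(X) \subset \XX(B)$ is the set of weights of the non-zero $B$-homogeneous
elements of $\LL(X)$. We show that it does not determine $\Lambda^+(X)$.

Let $\PGL_2$ act by conjugation on the smooth affine quadric
\[
	Q = \left\{ \begin{pmatrix} y & -z \\ x & -y \end{pmatrix} \ \Big| \
	y^2 - xz = 1 \right\} \, .
\]
The upper triangular Borel subgroup acts transitively on the open set $\{x \neq 0\}$,
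on which $x, y$ are coordinates. Its character group is generated by the positive root.
Its unipotent radical, suitably parametrized, has the derivation $\partial$ with
$\partial(x) = 0$ and $\partial(y) = x$. The weight of both $x$ and $\partial$ is the
positive root.

Now let $G = \PGL_2 \times \PGL_2$ act on $Q^2$, let $B$ be the product of the two
Borel subgroups, and identify $\XX(B)$ with $\ZZ^2$ by means of the positive roots. We
write $x_l, y_l, \partial_l$ for the objects coming from the $l$-th factor. Then
$\kk(Q^2)_{(i,j)} = \kk x_1^i x_2^j$, and $x_1^i x_2^j$ is regular if and only if
$i, j \geq 0$. The group $\{\pm 1\}^2$ acts freely on $Q^2$ by changing the signs of the
two matrices, and this action commutes with $G$. Put
\[
	X_1 = Q^2 / \{\pm 1\}^2 \quad \textrm{and} \quad X_2 = Q^2 / \{\pm (1,1)\} \, .
\]

\begin{proposition}
	\label{prop.example}
	The varieties $X_1$ and $X_2$ are smooth, affine and $G$-spherical, and
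	\begin{align*}
		\Lambda^+(X_1) &= \set{(i,j) \in \ZZ_{\geq 0}^2}{\textrm{$i$ and $j$ are even}} \, , \\
		\Lambda^+(X_2) &= \set{(i,j) \in \ZZ_{\geq 0}^2}{\textrm{$i+j$ is even}} \, , \\
		D(X_1) = D(X_2) &= \set{(i,j) \in \ZZ_{\geq 0}^2}{\textrm{$i+j$ is odd}} \, .
	\end{align*}
\end{proposition}

\begin{proof}
	Let $X = Q^2/\Gamma$ be either of the two quotients. It is smooth and affine and has
	an open $B$-orbit. An element of $G$ that acts trivially on $X$ acts on the
	irreducible variety $Q^2$ as an element of $\Gamma$. It is then central in $G$,
	hence trivial. So $X$ is $G$-spherical. Its weight monoid is read off from the
	$\Gamma$-invariant monomials $x_1^i x_2^j$.

	For $p, q \geq 0$, the replicas $x_1^{2p} x_2^{2q} \partial_1$ and
	$x_1^{2p} x_2^{2q} \partial_2$ are non-zero elements of $\LL(X)$ of weights
	$(2p+1, 2q)$ and $(2p, 2q+1)$. Thus $D(X)$ contains the stated set.

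	Conversely, let $0 \neq \delta \in \LL(X)$ be $B$-homogeneous of weight $(i,j)$.
	The derivations of $\OO(X)$ form a rational $G$-module, as they embed into
	$\Hom(V, \OO(X))$ for a finite dimensional $G$-submodule $V$ that generates
	$\OO(X)$. Hence the weight of the $B$-eigenvector $\delta$ is dominant, i.e.\
	$i, j \geq 0$. It follows that $\delta(x_l^2) \in \kk x_l^2 \cdot x_1^i x_2^j$ is
	divisible by $x_l^2$ in $\OO(Q^2)$, and so in $\OO(X) = \OO(Q^2)^\Gamma$. This forces
	$\delta(x_l^2) = 0$, because the degree function $h \mapsto \deg_t \exp(t\delta)(h)$
	on $\OO(X) \setminus \{0\}$ is non-negative, additive on products and lowered by
	$\delta$.

	The derivation $\delta$ extends uniquely to the finite extension
	$\kk(Q^2) = \kk(x_1, y_1, x_2, y_2)$ of $\kk(X)$. By uniqueness, the extension is
	$\Gamma$-invariant and $B$-homogeneous of weight $(i,j)$. It kills $x_1$ and $x_2$,
	so
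	\[
		\delta = g_1 \partial_1 + g_2 \partial_2 \quad \textrm{with} \quad
		g_l = \delta(y_l)/x_l \, .
	\]
	The derivations $\partial_1, \partial_2$ are $\Gamma$-invariant, $B$-homogeneous and
	linearly independent over $\kk(Q^2)$. Therefore $g_1 \in \kk x_1^{i-1} x_2^j$ and
	$g_2 \in \kk x_1^i x_2^{j-1}$, and both are $\Gamma$-invariant. As one of them is
	non-zero and $(-1,-1) \in \Gamma$, the number $i+j-1$ is even.
\end{proof}

\begin{remark}
	The proof of \cite[Theorem~8.2]{RvS} uses that $D(X)$ lies in the lattice generated
	by $\Lambda^+(X)$, on the grounds that a $B$-homogeneous $\GG_a$-action descends to
	the toric variety $\Spec \OO(X)^U$. The descended action may be trivial, however,
	and then it imposes no condition on the weight. For $X_1$ and $X_2$, the set of
	weights is even disjoint from that lattice.
\end{remark}

\begin{remark}
	A valid formula is obtained by counting only the multiples of one derivation. Let
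	$X$ be a quasi-affine $G$-spherical variety, where $G$ is not a torus. Let
	$\partial = \partial_X$ be as in Case~1 of Theorem~\ref{thm.multiplicities}, let
	$\alpha$ be its weight, and let $D_\partial(X)$ be the set of weights of the
	non-zero $B$-homogeneous elements of $\LL(X) \cap \kk(X) \partial$. Then
	\[
		\Lambda^+(X) = \set{\lambda \in \XX(B)}
		{\alpha + n \lambda \in D_\partial(X) \textrm{ for all } n \geq 1} \, .
	\]
	Indeed, a non-zero $f \in \OO(X)_\lambda$ gives the replicas $f^n \partial$.
	Conversely, let $0 \neq g_n \partial \in \LL(X)$ have weight $\alpha + n \lambda$
	for each $n \geq 1$. Then $g_n \in \kk(X)_{n\lambda}$ is proportional to $g_1^n$.
	With $s$ and $a$ from Lemma~\ref{lem.slice}, the function
	$a g_n = (g_n \partial)(s)$ is regular. So $a g_1^n \in \OO(X)$ for all $n$, and
	$g_1 \in \OO(X)_\lambda$ by normality.
\end{remark}

\end{document}
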